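\documentclass[a4paper,11pt]{article}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\bb}{\mathbb}
\newcommand{\bs}{\boldsymbol}
\newcommand{\cl}{\mathcal}

\title{A Short Proof of the Error Decay of Consistent Estimation\\
from Quantized Gaussian Random Projections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A theorem of Jacques states that, with high probability, any two vectors of
the unit ball of~$\bb R^N$ that share~$M$ dithered and uniformly quantized
Gaussian projections are at distance
$O(\frac{N}{M}\log\frac{M}{\sqrt N})$. This paper proves that theorem in
about one page, with its original constants, for every dimension and every
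resolution. We draw two points at random and estimate in two ways the
probability that they land near a pair of distant vectors with equal
observations. No covering, geometric probability or concentration inequality
is needed. The version for sparse vectors follows in a few lines, and in both
cases the failure probability improves from~$\eta$ to~$\eta^2$.
\end{abstract}

\section{Introduction}
\label{sec:introduction}

A digital sensor records linear measurements only up to rounding. A standard
model for the observation of a signal~$\bs x$ in a bounded set
$\cl K\subset\bb R^N$ is
\begin{equation}
  \label{eq:model}
  \bs q(\bs x) = \cl Q_\delta[\bs\Phi\bs x+\bs\xi],
  \qquad
  \cl Q_\delta[\lambda] :=
  \delta\big(\lfloor\tfrac{\lambda}{\delta}\rfloor+\tfrac12\big),
\end{equation}
where~$\bs\Phi\in\bb R^{M\times N}$, the \emph{dithering}
$\bs\xi\in\bb R^M$ is known, and the quantizer of resolution~$\delta>0$ acts
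on each component. Two vectors~$\bs x,\bs y$ are \emph{consistent} if
$\bs q(\bs x)=\bs q(\bs y)$. No decoder can tell such vectors apart, so one
wants to know how far from each other they can be.

Estimating a signal by a vector consistent with it goes back to Thao and
Vetterli~\cite{TV94} and to Goyal, Vetterli and Thao~\cite{GVT98}. Powell and
Whitehouse~\cite{PW16} obtained an error of order~$1/M$ for a fixed signal
observed through a random frame. Jacques~\cite{J16} showed that, for
Gaussian~$\bs\Phi$ and uniform~$\bs\xi$, this rate holds up to a logarithm for
all signals of the unit ball at once. His proof covers the ball by small balls,
following Boufounos~\cite{B12}. Most of its length goes into the probability
that a measurement separates two such balls, which is treated as an
$N$-dimensional Buffon problem with a dumbbell in place of the needle.

We give a much shorter proof, which differs in two respects. First, we obtain
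uniformity by averaging over two random points. If a distant consistent pair
exists, these points land near it with a probability that is just a ratio of
volumes. Second, we bound the separation probability on the real line. It
depends on a single scalar random variable, for which two moments suffice when
the quantizer is coarse, and a density bound suffices when it is fine.

Sec.~\ref{sec:main-results} states the results, and
Sec.~\ref{sec:discussion} compares the argument with earlier ones. The proofs
are in Sec.~\ref{sec:proofs}. That of the main theorem consists of
Sec.~\ref{sec:proof-frames} and of one elementary lemma, proved in
Appendix~\ref{sec:proof-lemma}.

\paragraph*{Conventions:} Bold symbols are vectors and matrices, and
$\|\cdot\|$ is the Euclidean norm. We write~$\bb B_s(\bs u)$ for the closed
ball of~$\bb R^N$ with center~$\bs u$ and radius~$s$, and
$\bb B^N=\bb B_1(\bs 0)$. For~$1\leq K\leq N$, the set~$\Sigma_K$ consists of
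the vectors with at most~$K$ nonzero entries. Logarithms are natural, and
$\lambda_+=\max(\lambda,0)$.

\section{Main Results}
\label{sec:main-results}

Throughout, the entries of~$\bs\Phi$ are standard normal, those of~$\bs\xi$
are uniform on~$[0,\delta]$, and all are independent. The worst-case error of
consistent reconstruction over~$\cl K$ is the random variable
$$
\cl E_\delta(\cl K) := \sup\big\{\|\bs x-\bs y\|:\
\bs x,\bs y\in\cl K,\ \bs q(\bs x)=\bs q(\bs y)\big\}.
$$
The first statement contains the main theorem of~\cite{J16}.

\begin{theorem}[Consistent vectors in the unit ball]
\label{thm:ball}
Let~$\epsilon_0,\delta>0$ and~$0<\eta<1$. For all~$M,N\geq1$,
\begin{equation}
  \label{eq:tail-ball}
  \bb P\big[\cl E_\delta(\bb B^N)>\epsilon_0\big]\ \leq\
  \big(1+\tfrac{10\sqrt N}{\epsilon_0}\big)^{2N}
  \exp\big(-\tfrac{M\epsilon_0}{2\delta+\epsilon_0}\big).
\end{equation}
In particular,~$\cl E_\delta(\bb B^N)\leq\epsilon_0$ with probability greater
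than~$1-\eta^2$ whenever
\begin{equation}
  \label{eq:cond-ball}
  M\ \geq\ \tfrac{4\delta+2\epsilon_0}{\epsilon_0}\,
  \big(N\log\tfrac{29\sqrt N}{\epsilon_0}+\log\tfrac{1}{2\eta}\big).
\end{equation}
\end{theorem}
\begin{proof}
Given in Sec.~\ref{sec:proof-frames}.
\end{proof}

Applying~\eqref{eq:tail-ball} on coordinate subspaces gives the counterpart
for quantized compressed sensing.

\begin{theorem}[Consistent sparse vectors]
\label{thm:sparse}
Let~$\epsilon_0,\delta>0$ and~$0<\eta<1$. Then
$\cl E_\delta(\Sigma_K\cap\bb B^N)\leq\epsilon_0$ with probability greater
than~$1-\eta^2$ whenever
\begin{equation}
  \label{eq:cond-sparse}
  M\ \geq\ \tfrac{4\delta+2\epsilon_0}{\epsilon_0}\,
  \big(2K\log\tfrac{56N}{\sqrt K\epsilon_0}+\log\tfrac{1}{2\eta}\big).
\end{equation}
\end{theorem}
\begin{proof}
Given in Sec.~\ref{sec:proof-sparse}.
\end{proof}

Conditions~\eqref{eq:cond-ball} and~\eqref{eq:cond-sparse} are exactly those
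of Theorems~1 and~2 in~\cite{J16}, where the success probability
is~$1-\eta$. The decay rates of~\cite[Corollary~1]{J16} follow in explicit
form.

\begin{corollary}[Error decay]
\label{cor:decay}
Let~$\delta>0$ and~$0<\eta<1$. Each of the following bounds holds with
probability at least~$1-\eta$:
\begin{align*}
\cl E_\delta(\bb B^N)
&\leq \tfrac{2(\delta+1)}{M}
\big(2N\log\tfrac{3M}{\sqrt N}+\log\tfrac1\eta\big)
&&\text{if } M\geq N,\\
\cl E_\delta(\Sigma_K\cap\bb B^N)
&\leq \tfrac{2(\delta+1)}{M}
\big(4K\log\tfrac{3M\sqrt N}{K}+\log\tfrac1\eta\big)
&&\text{if } M\geq K.
\end{align*}
\end{corollary}
\begin{proof}
Given in Sec.~\ref{sec:proof-decay}.
\end{proof}

\begin{remark}
Vectors whose observations differ in at most~$r<M$ components are consistent
on some set of~$M-r$ rows. By the union bound used in~\cite[Sec.~4.3]{J16},
estimate~\eqref{eq:tail-ball} therefore extends to such almost consistent
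vectors, with~$M$ replaced by~$M-r$ and an extra factor~$\binom Mr$.
\end{remark}

\section{Discussion}
\label{sec:discussion}

The closest arguments are those of Boufounos~\cite{B12} and
Jacques~\cite{J16}. We take two ideas from~\cite{B12}, which treats a periodic
quantizer: separating two balls whose radius is of order
$\epsilon_0/\sqrt N$, and averaging over the dithering with the sensing vector
held fixed. For the quantizer~\eqref{eq:model}, the separation probability is
the subject of~\cite[Lemma~1]{J16}. Its proof conditions on the length of the
sensing vector, integrates over the sphere in three angular ranges, integrates
by parts, applies Jensen's inequality to a spherical law and to a~$\chi$ law,
and bounds a ratio of Gamma functions. Appendix~\ref{sec:proof-lemma} replaces
all of this by two short estimates. For pairs of points rather than pairs of
balls, it was already noted in~\cite[Appendix~A]{J15} that the
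$N$-dimensional Buffon problem can be avoided.

Both~\cite{B12} and~\cite{J16} conclude with a net and a union bound.
Averaging over a random parameter instead is a known principle, familiar from
PAC-Bayesian arguments~\cite{M99,O16}. We need only its most elementary form,
the volume comparison that also underlies bounds on covering numbers. It has a
specific advantage here. Rounding two vectors to a net can bring them closer,
and this loss must be carried through the estimates. A symmetric random
perturbation keeps them at least as far apart half of the time, so there is no
loss to track.

Later works bound the distance between consistent vectors for general signal
sets: see Jacques~\cite[Proposition~2]{J17}, Chen and
Yuan~\cite[Sec.~2]{CY24} and, for sign measurements, Oymak and
Recht~\cite{OR15}. These arguments combine a net with concentration
inequalities and a uniform control of the measurements near each net point.
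They cover situations that ours does not, but they are longer and leave the
constants unspecified. For sign measurements there is also a route through
Vapnik--Chervonenkis theory~\cite{BL15,AV17}, in which uniformity comes from
the general theorems of that theory. The proof below uses none of these tools.

Finally, the proof settles a point about the constants. In Sec.~4.1 of the
arXiv version of~\cite{J16}, the union bound runs over the pairs of a net with
up to~$(3/s)^N$ points, but the factor carried into the final estimate is
$\frac12(3/s)^N$ rather than~$\frac12(3/s)^{2N}$. Restoring the square doubles
the term~$N\log(29\sqrt N/\epsilon_0)$ in~\eqref{eq:cond-ball}. The exponent in
Lemma~\ref{lem:balls} below is twice the one used in that union bound, so the
theorem does hold as it was stated.

\section{Proofs}
\label{sec:proofs}

We use the abbreviation
$P_0:=\exp\big(-\frac{M\epsilon_0}{2\delta+\epsilon_0}\big)$.

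\subsection{Gaussian Random Frames}
\label{sec:proof-frames}

We prove Theorem~\ref{thm:ball}. Put~$s:=\epsilon_0/(10\sqrt N)$. The
distribution of the measurements enters only through the following fact.

\begin{lemma}
\label{lem:balls}
Fix~$\bs u,\bs v\in\bb R^N$ with~$\|\bs u-\bs v\|\geq\epsilon_0$. The
probability that some point of~$\bb B_s(\bs u)$ is consistent with some point
of~$\bb B_s(\bs v)$ is at most~$P_0$.
\end{lemma}
\begin{proof}
Given in Appendix~\ref{sec:proof-lemma}.
\end{proof}

Draw~$\bs u$ and~$\bs v$ uniformly from~$\bb B_{1+s}(\bs 0)$, independently of
each other and of~$(\bs\Phi,\bs\xi)$. Let~$F$ be the
event\footnote{The events defined by the existence of a consistent pair are
projections of~$\sigma$-compact sets, and hence are Borel.}
that~$\|\bs u-\bs v\|\geq\epsilon_0$ and that some point of~$\bb B_s(\bs u)$
is consistent with some point of~$\bb B_s(\bs v)$. Conditioning on
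$(\bs u,\bs v)$ and applying Lemma~\ref{lem:balls} gives~$\bb P[F]\leq P_0$.

Now condition instead on a draw of~$(\bs\Phi,\bs\xi)$ with
$\cl E_\delta(\bb B^N)>\epsilon_0$, and fix consistent
$\bs x,\bs y\in\bb B^N$ with~$\|\bs x-\bs y\|>\epsilon_0$. The balls
$\bb B_s(\bs x)$ and~$\bb B_s(\bs y)$ are disjoint and lie in
$\bb B_{1+s}(\bs 0)$. So, with probability~$2(\frac{s}{1+s})^{2N}$, one of
$\bs u,\bs v$ falls in each of them. Given either assignment, we have
$\pm(\bs u-\bs v)=\bs x-\bs y+\bs w$, where~$\bs w$ has the same law
as~$-\bs w$. With conditional probability at least~$\frac12$, therefore,
$\bs w^T(\bs x-\bs y)\geq0$. In that case
$\|\bs u-\bs v\|\geq\|\bs x-\bs y\|$, and~$F$ occurs. Comparing the two
estimates,
$$
\big(\tfrac{s}{1+s}\big)^{2N}\
\bb P\big[\cl E_\delta(\bb B^N)>\epsilon_0\big]
\ \leq\ \bb P[F]\ \leq\ P_0,
$$
which is~\eqref{eq:tail-ball}.

The second assertion is trivial for~$\epsilon_0\geq2$. For~$\epsilon_0<2$,
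estimate~\eqref{eq:tail-ball} gives
\begin{equation}
  \label{eq:tail-simple}
  \bb P\big[\cl E_\delta(\bb B^N)>\epsilon_0\big]\ \leq\
  \big(\tfrac{12\sqrt N}{\epsilon_0}\big)^{2N}P_0,
\end{equation}
while~\eqref{eq:cond-ball} says that
$P_0\leq4\eta^2(29\sqrt N/\epsilon_0)^{-2N}$. The failure probability is thus
at most~$4(\frac{12}{29})^{2N}\eta^2<\eta^2$. \qed

\subsection{Sparse Vectors}
\label{sec:proof-sparse}

We prove Theorem~\ref{thm:sparse}, and may again assume~$\epsilon_0<2$. Any
two~$K$-sparse vectors lie in a common coordinate subspace of dimension
$D:=\min(2K,N)$. There are~$\binom ND\leq(eN/D)^D$ such subspaces, and
\eqref{eq:tail-simple} applies on each with~$D$ in place of~$N$. Since
$144e<20^2$,
\begin{equation}
  \label{eq:tail-sparse}
  \bb P\big[\cl E_\delta(\Sigma_K\cap\bb B^N)>\epsilon_0\big]
  \ \leq\ \big(\tfrac{144\,eN}{\epsilon_0^2}\big)^{D}P_0
  \ \leq\ \big(\tfrac{20\sqrt N}{\epsilon_0}\big)^{4K}P_0.
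\end{equation}
As~$\sqrt N\leq N/\sqrt K$, condition~\eqref{eq:cond-sparse} bounds the right
side by~$4(\frac{20}{56})^{4K}\eta^2<\eta^2$. \qed

\subsection{Decay of the Worst-Case Error}
\label{sec:proof-decay}

To prove Corollary~\ref{cor:decay}, let~$\epsilon_0$ be the claimed bound. We
may assume~$\epsilon_0<2$, so that
$P_0\leq\exp(-\frac{M\epsilon_0}{2(\delta+1)})$. In the first case
$\epsilon_0\geq4N/M$, hence~$12\sqrt N/\epsilon_0\leq3M/\sqrt N$, and the
right side of~\eqref{eq:tail-simple} is at most~$\eta$. In the second case
$\epsilon_0\geq8K/M$, hence~$20\sqrt N/\epsilon_0\leq3M\sqrt N/K$, and the
right side of~\eqref{eq:tail-sparse} is at most~$\eta$. \qed

\appendix

\section{Proof of Lemma~\ref{lem:balls}}
\label{sec:proof-lemma}

Consider one row~$\bs\varphi^T$ of~$\bs\Phi$ and its dithering~$\xi$. Set
$$
\bs e:=\frac{\bs u-\bs v}{\|\bs u-\bs v\|},\qquad
g:=\bs\varphi^T\bs e\sim\cl N(0,1),\qquad
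Z:=|g|-\frac{\|\bs\varphi\|}{5\sqrt N},\qquad
\tau:=\frac{\delta}{\epsilon_0}.
$$
The row maps the two balls onto intervals of half-length~$s\|\bs\varphi\|$
whose centers are at least~$\epsilon_0|g|$ apart. The open gap between these
intervals thus has length at least~$\epsilon_0Z_+$. The measurement separates
the balls if this gap meets the set of thresholds~$\delta\bb Z-\xi$. Given
$\bs\varphi$, this has probability at least
$\min(1,\epsilon_0Z_+/\delta)$. The~$M$ measurements are independent, so it
suffices to show that
$$
p:=\tfrac1\tau\,\bb E\min(\tau,Z_+)
\qquad\text{satisfies}\qquad
1-p\ \leq\ \exp\big(-\tfrac{1}{1+2\tau}\big).
$$
We use~$\bb E\|\bs\varphi\|\leq\sqrt N$ and~$0.79<\sqrt{2/\pi}<0.8$.

\medskip
\noindent\emph{Coarse quantizer,~$\tau\geq1$.} Since
$\tau\geq|g|-\frac{g^2}{4\tau}$ and~$|g|\geq Z$, we have
$\min(\tau,Z_+)\geq Z-\frac{g^2}{4\tau}$. Moreover
$\bb EZ\geq\sqrt{2/\pi}-\frac15>\frac7{12}$. Hence
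$$
p\ \geq\ \frac{7}{12\tau}-\frac{1}{4\tau^2}
\ =\ \frac{1}{1+2\tau}+\frac{(\tau-1)(2\tau+3)}{12\tau^2(1+2\tau)}
\ \geq\ \frac1{1+2\tau},
$$
and the claim follows from~$1-p\leq e^{-p}$.

\medskip
\noindent\emph{Fine quantizer,~$\tau\leq1$.} The variable
$Y:=\|\bs\varphi-g\bs e\|/\sqrt N$ is independent of~$g$, and~$\bb EY\leq1$.
The triangle inequality gives~$Z\geq\frac45|g|-\frac15Y$. The density of
$\frac45|g|$ is at most~$\frac54\sqrt{2/\pi}<1$, so conditioning on~$Y$ yields
$\bb P[Z\leq t]\leq t+\frac15$ for~$t\geq0$. Therefore
$$
1-p\ =\ \frac1\tau\int_0^\tau\bb P[Z\leq t]\,\mathrm dt
\ \leq\ \frac15+\frac\tau2\ \leq\ \exp\big(-\tfrac1{1+2\tau}\big).
$$
The last inequality holds at~$\tau=0$ and at~$\tau=1$, where it reads
$0.2\leq e^{-1}$ and~$0.7\leq e^{-1/3}=0.716\ldots$ It holds in between because
$\lambda\mapsto e^{-1/\lambda}$ is concave for~$\lambda\geq\frac12$. \qed

\begin{thebibliography}{99}

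\bibitem{AV17}
M.~E. Ahsen and M.~Vidyasagar,
``An approach to one-bit compressed sensing based on probably approximately
correct learning theory,'' arXiv:1710.07973, 2017.

\bibitem{BL15}
D.~Bilyk and M.~T. Lacey,
``Random tessellations, restricted isometric embeddings, and one bit
sensing,'' arXiv:1512.06697, 2015.

\bibitem{B12}
P.~T. Boufounos,
``Universal rate-efficient scalar quantization,''
\emph{IEEE Trans. Inf. Theory}, vol.~58, no.~3, 2012. arXiv:1009.3145.

\bibitem{CY24}
J.~Chen and M.~Yuan,
``Optimal quantized compressed sensing via projected gradient descent,''
arXiv:2407.04951, 2024.

\bibitem{GVT98}
V.~K. Goyal, M.~Vetterli and N.~T. Thao,
``Quantized overcomplete expansions in~$\bb R^N$: analysis, synthesis, and
algorithms,'' \emph{IEEE Trans. Inf. Theory}, vol.~44, no.~1, 1998.

\bibitem{J15}
L.~Jacques,
``A quantized Johnson--Lindenstrauss lemma: the finding of Buffon's needle,''
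\emph{IEEE Trans. Inf. Theory}, vol.~61, no.~9, 2015. arXiv:1309.1507.

\bibitem{J16}
L.~Jacques,
``Error decay of (almost) consistent signal estimations from quantized
Gaussian random projections,'' \emph{IEEE Trans. Inf. Theory}, vol.~62, no.~8,
pp.~4696--4709, 2016. arXiv:1406.0022.

\bibitem{J17}
L.~Jacques,
``Small width, low distortions: quantized random embeddings of low-complexity
sets,'' \emph{IEEE Trans. Inf. Theory}, vol.~63, no.~9, 2017.
arXiv:1504.06170.

\bibitem{M99}
D.~A. McAllester,
``Some PAC-Bayesian theorems,'' \emph{Machine Learning}, vol.~37, 1999.

\bibitem{O16}
R.~I. Oliveira,
``The lower tail of random quadratic forms with applications to ordinary least
squares,'' \emph{Probab. Theory Related Fields}, vol.~166, 2016.

\bibitem{OR15}
S.~Oymak and B.~Recht,
``Near-optimal bounds for binary embeddings of arbitrary sets,''
arXiv:1512.04433, 2015.

\bibitem{PW16}
A.~M. Powell and J.~T. Whitehouse,
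``Error bounds for consistent reconstruction: random polytopes and coverage
processes,'' \emph{Found. Comput. Math.}, vol.~16, 2016. arXiv:1405.7094.

\bibitem{TV94}
N.~T. Thao and M.~Vetterli,
``Deterministic analysis of oversampled A/D conversion and decoding
improvement based on consistent estimates,''
\emph{IEEE Trans. Signal Process.}, vol.~42, no.~3, 1994.

\end{thebibliography}

\end{document}
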